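\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scM}{\mathcal{M}}
\newcommand{\scO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\module}{mod}

\title{Dimer models and tilting bundles via plane topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

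\begin{document}

\maketitle

\begin{abstract}
We give a direct proof that the tautological bundle on the moduli space
associated with a consistent dimer model and any generic stability parameter
is a tilting object, whose endomorphism algebra is the path algebra of the
quiver with relations. The Ext groups between tautological line bundles are
read off from level curves on the characteristic polygon, and elementary
plane topology shows that each such curve is a single arc. The proof needs
neither the Calabi-Yau property of the path algebra nor any form of the McKay
correspondence, and it keeps both the dimer model and the stability parameter
fixed.
\end{abstract}

\section{Introduction}

A dimer model is a bicolored graph which cuts a real 2-torus into polygons.
Its dual graph is a quiver $\Gamma$ with relations, and its perfect matchings
determine a lattice polygon $\Delta$, the {\em characteristic polygon}. When
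every edge belongs to a perfect matching and $\theta$ is a generic stability
parameter, the $\theta$-stable representations of $\Gamma$ with dimension
vector $(1, \dots, 1)$ form a smooth toric 3-fold $\scM_\theta$, whose fan is
the cone over a triangulation of $\Delta$ \cite{IU08}. It carries a
tautological line bundle $\scL_v$ for each vertex $v$ of the quiver, and one
can ask for two properties:
\begin{itemize}
 \item[(\textbf{T})]
$\bigoplus_v \scL_v$ is a tilting object of $D^b \coh \scM_\theta$.
 \item[(\textbf{E})]
The natural homomorphism $\bC \Gamma \to \End ( \bigoplus_v \scL_v )$ from
the path algebra with relations is bijective.
\end{itemize}
Together they give an equivalence
$D^b \coh \scM_\theta \cong D^b \module \bC \Gamma$. Our purpose is to give a
short proof of the main theorem of Ishii and Ueda \cite{IU15}:

\begin{theorem} \label{th:main}
If the dimer model is consistent, then \textup{(\textbf{T})} and
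\textup{(\textbf{E})} hold for every generic stability parameter $\theta$.
\end{theorem}

There are two established routes to this theorem. The first one shows in turn
that $\bC \Gamma$ has the cancellation property \cite{IU11, Bocklandt}, that
it is a Calabi-Yau algebra \cite{MR, Davison, Broomhead}, and that it is a
non-commutative crepant resolution \cite{Broomhead, Mozgovoy, Bocklandt}. One
then applies Van den Bergh's extension \cite{VdB} of the theorem of
Bridgeland, King and Reid \cite{BKR}, which rests on the intersection theorem
of commutative algebra. The second one \cite{IU15} removes corners from
$\Delta$ one at a time by means of the special McKay correspondence, and uses
the wall-crossing analysis of \cite{IU16} at each step.

We use none of these results. The only theorem on dimer models that we quote
is the toric description of $\scM_\theta$ mentioned above, which is also the
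starting point of \cite{IU15} and does not involve consistency. The other
inputs are the formula for the cohomology of a line bundle on a toric variety
and textbook facts on curves in surfaces.

A {\em walk} is a path on the quiver which may traverse arrows backwards. A
walk $m$ from $v$ to $w$ gives a rational section of
$\scL_v^\vee \otimes \scL_w$, and the orders of this section along the toric
divisors define a piecewise linear function $F_m$ on $\Delta$. The groups
$\Ext^*(\scL_v, \scL_w)$ are determined by the topology of the sets
$\{ F_m \le -1/2 \}$, which we control by the following:

\begin{theorem} \label{th:level}
For a consistent dimer model, a generic $\theta$ and any walk $m$, the level
set $\{ F_m = -1/2 \}$ is either empty or a single arc joining two points of
$\partial \Delta$.
\end{theorem}

The proof consists of two observations. First, every convex polygon with the
right number of sides gives an embedding of the universal cover of the quiver
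into the plane. If the level set had four endpoints, then one of these
embeddings would identify the two distinct ends of $m$. Second, the gradient
of $F_m$ winds once along a closed level curve, whereas the connectedness of
stable representations forces this winding number to be zero. The first
observation also yields (\textbf{E}), cancellation included, by counting
arrows at a single vertex. Generation follows from the fact that a
determinant cannot vanish only in codimension two.

Several ingredients come from earlier work. The perfect matchings on
$\partial \Delta$ are described in terms of zigzag paths in
\cite{Gulotta, Broomhead, GK}, and the divisor of a walk appears in
\cite{HHV, BM}. Our embeddings are periodic versions of the plabic tilings of
Oh, Postnikov and Speyer \cite{OPS}, and Proposition \ref{prop:interval} is
an analogue of the weak separation of face labels of a plabic graph. For
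dimer models on a disk, Baur, King and Marsh \cite{BKM} weight arrows by
cyclic intervals and construct minimal paths one arrow at a time; Section
\ref{sc:paths} follows this scheme, with a count which gives uniqueness as
well. Section \ref{sc:generation} adapts the argument of Ito and Nakajima
\cite{IN} for McKay quivers. To our knowledge, the two observations above and
the resulting proof of Theorem \ref{th:main} are new.

Section \ref{sc:definitions} fixes the notation and states the quoted
results. In Section \ref{sc:weights}, we define the weight of a walk and make
the first observation. In Section \ref{sc:paths}, we classify paths by their
weights. In Section \ref{sc:boundary}, we identify weights with boundary
values of $F_m$ and deduce (\textbf{E}). Theorem \ref{th:level} is proved in
Section \ref{sc:level}, and the proof of Theorem \ref{th:main} is completed
in Section \ref{sc:generation}.

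\section{Dimer models and moduli spaces} \label{sc:definitions}

\subsection{Consistent dimer models}

Put $T = \bR^2 / \bZ^2$. A {\em dimer model} is a finite graph on $T$ without
univalent nodes, whose faces are open disks and whose nodes are colored black
and white so that every edge has one end of each color. We write $N$, $E$ and
$V$ for the sets of nodes, edges and faces, so that
\begin{equation} \label{eq:euler}
 |N| - |E| + |V| = 0.
\end{equation}
A {\em zigzag path} is a path on this graph, without endpoints, which turns
as far right as possible at white nodes and as far left as possible at black
nodes.

\begin{definition}[{\cite{IU11, IU15}}] \label{df:consistency}
A dimer model is {\em consistent} if, after all divalent nodes have been
contracted, the zigzag paths on the universal cover satisfy the following:
\begin{itemize}
 \item none of them is closed or passes through an edge twice, and
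 \item if two of them share two edges, then they visit these edges in
opposite orders.
\end{itemize}
\end{definition}

Contracting a divalent node changes neither the algebra $\bC \Gamma$ defined
below nor its vertex idempotents, and hence has no effect on Theorem
\ref{th:main}. We therefore assume that {\em every node has valence at least
three}. The {\em slope} of a zigzag path $z$ on a consistent dimer model is
the direction of its non-zero homology class $[z] \in \bZ^2$.

\subsection{Quivers, walks and perfect matchings}

Let $Q$ be the dual graph of the dimer model. Its vertex set is $V$, and we
identify its arrows with the elements of $E$. An arrow $a$ runs from $s(a)$
to $t(a)$ with the white node on its right. The quiver $Q$ is the 1-skeleton
of a cell decomposition of $T$ with one 2-cell for each node. The boundary of
this cell is an oriented cycle, called a {\em small cycle}, which is
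clockwise for a white node and counterclockwise for a black node. We compose
paths from right to left, and write the white and the black small cycles
through $a$ as $p_+(a) a$ and $p_-(a) a$. Then
$$
 \bC \Gamma = \bC Q / (p_+(a) - p_-(a) \mid a \in E).
$$

A {\em walk} is a composable sequence of arrows and formal inverses of
arrows; the word {\em path} is used on $Q$ only for walks without inverses. A
function on $E$ is a 1-cochain and can be evaluated on walks. A {\em perfect
matching} is a set $D \subset E$ containing exactly one edge at each node. We
identify it with its indicator function, which takes the value $1$ on every
small cycle. The difference of two perfect matchings is therefore a cocycle.
The {\em height change} $h(D) \in H^1(T, \bZ)$ is the class of the difference
of $D$ and a fixed reference matching, so that
\begin{equation} \label{eq:height}
 D(\gamma) - D'(\gamma) = \langle [\gamma], h(D) - h(D') \rangle
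\end{equation}
for any closed walk $\gamma$. The characteristic polygon
$\Delta \subset H^1(T, \bR)$ is the convex hull of all height changes. The
dimer model is {\em non-degenerate} if the perfect matchings cover $E$.

\subsection{Moduli spaces and toric cohomology}

Let $\theta \in \Hom(\bZ^V, \bZ)$ vanish on $(1, \dots, 1)$. A
$\bC \Gamma$-module of dimension vector $(1, \dots, 1)$ is {\em stable}
(resp.\ {\em semistable}) if $\theta$ is positive (resp.\ non-negative) on
all its non-zero proper submodules, and $\theta$ is {\em generic} if the two
notions agree. Stable modules have a fine moduli space $\scM = \scM_\theta$
\cite{King}, with a universal family
$(\phi_a : \scL_{s(a)} \to \scL_{t(a)})_{a \in E}$. The locus
$\bT \subset \scM$ where no $\phi_a$ vanishes is the subgroup of
$H^1(Q, \bC^\times)$ on which all small cycles take the same value, and it
acts on $\scM$ by rescaling arrows.

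\begin{theorem}[{Ishii and Ueda \cite[Proposition 5.1 and Section 6]{IU08}}]
 \label{th:toric}
Assume that the dimer model is non-degenerate and $\theta$ is generic.
\begin{enumerate}
 \item
$\scM$ is a smooth toric 3-fold with dense torus $\bT$, and is a crepant
resolution of the affine toric variety of the cone over $\Delta$. Its fan is
thus the cone over a triangulation $\Sigma$ of $\Delta$ whose vertices are
all the lattice points of $\Delta$.
 \item
The arrows vanishing on a toric prime divisor form a perfect matching $D$.
The corresponding vertex of $\Sigma$ is $h(D)$, and the primitive generator
of its ray is the one-parameter subgroup $t \mapsto (t^{D(a)})_{a \in E}$.
\end{enumerate}
\end{theorem}

We label the vertices of $\Sigma$ by these perfect matchings, and write $X_D$
for the divisor of a vertex $D$. For a walk $m$ from $v$ to $w$, the
composition of the maps $\phi_a^{\pm 1}$ along $m$ is a rational section
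$\phi_m$ of $\scL_v^\vee \otimes \scL_w$. Let $F_m : \Delta \to \bR$ be the
function which is affine on each triangle of $\Sigma$ and takes the value
$D(m)$ at each vertex $D$.

\begin{lemma} \label{lm:cohomology}
In the situation of Theorem \ref{th:toric}, the divisor of $\phi_m$ is
$\sum_D D(m) X_D$, and
$$
 \Ext^k(\scL_v, \scL_w)
  \cong \bigoplus_{\phi_m}
   \widetilde{H}^{k-1} \bigl( \{ F_m \le -1/2 \}, \bC \bigr),
$$
where the sum is over the distinct sections given by walks from $v$ to $w$.
The regular ones among these sections form a basis of $\Hom(\scL_v, \scL_w)$.
\end{lemma}

\begin{proof}
Since $\bT$ is a closed subgroup of $H^1(Q, \bC^\times)$, its characters are
the functions $\phi_\gamma$ for closed walks $\gamma$ at $v$. The character
of a small cycle pairs to $1$ with every ray generator, so it has a simple
zero along $X_D$. Hence $\phi_a$ has order $D(a)$ along $X_D$, which gives
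the divisor of $\phi_m$. Moreover, the sections $\phi_m$ are the products of
any one of them with all the characters.

For a toric divisor $B$ on a smooth toric variety and a character $\chi$, the
$\chi$-part of $H^k(\scO(B))$ is $\widetilde{H}^{k-1}$ of the full subcomplex
of the fan on those rays where $B + \operatorname{div} \chi$ has a negative
coefficient \cite[Theorem 9.1.3]{CLS}. In our case this is the full
subcomplex of $\Sigma$ on the vertices with $D(m) < 0$. The set
$\{ F_m \le -1/2 \}$ deformation retracts onto it, by shrinking the
barycentric coordinates of the other vertices to zero.
\end{proof}

Condition (\textbf{T}) means that $\Ext^k(\scL_v, \scL_w) = 0$ for $k \ne 0$
and all $v, w$, and that an object $\scF$ of $D^b \coh \scM$ is zero if
$\Ext^*(\scL_v, \scF) = 0$ for all $v$. From now on, the dimer model is
consistent and $\theta$ is generic.

\section{Zigzag paths and weights of walks} \label{sc:weights}

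\subsection{Weights}

Consistency enters only through the next lemma, which says that the dimer
model is properly ordered in the sense of Gulotta \cite{Gulotta}. It is known
\cite[Section 4]{IU11}, and we include a proof for completeness.

\begin{lemma} \label{lm:order}
Let $a_1, \dots, a_k$ be the edges at a node in counterclockwise order, and
$y_i$ be the zigzag path through the corner between $a_i$ and $a_{i+1}$. Then
the slopes of $y_1, \dots, y_k$ are distinct and in counterclockwise order.
\end{lemma}

\begin{proof}
Draw the zigzag paths on the universal cover as smooth periodic curves which
cut the corners at the nodes and cross transversally at the midpoints of the
edges. They are embedded lines. As a point $x'$ runs forward to infinity from
a point $x$ on such a line, the direction of $x' - x$ moves continuously from
the tangent direction to the slope. A continuous choice of the argument of
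the tangent vector therefore determines a real argument of the slope, which
is independent of $x$ by continuity.

Arcs of $y_1, \dots, y_k$ form an oriented cycle around the node, with a
convex corner at the midpoint $x_i$ of each $a_i$. Choose the argument of the
tangent vector for $y_0 := y_k$, and then successively for $y_1, \dots, y_k$,
so that at $x_i$ the argument for $y_i$ exceeds that for $y_{i-1}$ by the
exterior angle, which lies in $(0, \pi)$. Let $\alpha_0, \dots, \alpha_k$ be
the resulting arguments of the slopes. The theorem of turning tangents gives
$\alpha_k = \alpha_0 + 2 \pi$.

By consistency, the forward rays of $y_{i-1}$ and $y_i$ from $x_i$ never meet
again. Their lifts to the universal cover of $\bR^2 \setminus \{ x_i \}$ thus
go to infinity in the order in which they start, so that
$\alpha_{i-1} \le \alpha_i$. If equality held, then the two rays would have a
common period and meet at a translate of $x_i$. Hence
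$\alpha_0 < \alpha_1 < \dots < \alpha_k = \alpha_0 + 2 \pi$.
\end{proof}

Number the zigzag paths on $T$ as $z_j$, $j \in \bZ / n$, in the
counterclockwise order of their slopes. Those with the same slope are
numbered consecutively, in an order which is arbitrary until Section
\ref{sc:boundary}. An {\em interval} is a set of cyclically consecutive
elements of $\bZ / n$, possibly empty or the whole set.

An edge $a$ is traversed from white to black by one zigzag path $z_i$, and
from black to white by one zigzag path $z_k$. Put
$$
 I_a = \{ i, i+1, \dots, k-1 \} \subset \bZ / n.
$$
At either end of $a$, the corners just before and just after $a$ in the
counterclockwise order belong to $z_i$ and $z_k$ respectively. Lemma
\ref{lm:order} therefore gives:
\begin{equation} \label{eq:partition}
\parbox{.82\linewidth}{\em
As $a$ runs counterclockwise through the edges at a node, the intervals $I_a$
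are non-empty, follow one another, and partition $\bZ / n$.}
\end{equation}
It follows that each $D_j = \{ a \in E \mid j \in I_a \}$ is a perfect
matching and that the dimer model is non-degenerate, so Theorem
\ref{th:toric} applies. The {\em weight} of a walk $m$ is the function
$$
 f_m : \bZ / n \to \bZ, \qquad f_m(j) = D_j(m).
$$
The weight of an arrow $a$ is the indicator function of $I_a$, and the weight
of a small cycle is the constant $1$.

\subsection{Convex polygons and tilings}

The basic property of weights is the following:

\begin{proposition} \label{prop:interval}
For any walk $m$ and any integer $c$, the set $\{ j \mid f_m(j) \le c \}$ is
an interval.
\end{proposition}

Call a sequence $(\xi_j)_{j \in \bZ / n}$ of non-zero vectors in $\bR^2$
{\em convex} if its sum is zero and its directions are distinct and in
counterclockwise order. These are the side vectors of a strictly convex
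$n$-gon.

\begin{lemma} \label{lm:tiling}
If $\sum_j f_m(j) \xi_j = 0$ for some convex sequence $(\xi_j)$, then the
walk $m$ is closed and contractible in $T$. In particular, $f_m$ is constant.
\end{lemma}

\begin{proof}
The cochain $a \mapsto \sum_{j \in I_a} \xi_j$ vanishes on small cycles, so
it integrates to a map $\Phi$ from the vertices of the lifted quiver on the
universal cover of $T$ to $\bR^2$. By \eqref{eq:partition}, its values on the
edges at a node are consecutive chords going once around the $n$-gon, and
there are at least three of them. Hence $\Phi$ sends the counterclockwise
boundary of a black cell to the counterclockwise boundary of a convex
polygon. The same holds for a white cell, where all the chords are reversed
and the polygon is rotated by $\pi$.

Give each cell the shape of its polygon. This defines a piecewise flat metric
on $T$, and $\Phi$ extends to a map from the universal cover which is an
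orientation-preserving isometry on each cell. The total angle at each vertex
is then a positive multiple of $2 \pi$. By \eqref{eq:euler}, the sum of all
the angles on $T$ is $\pi (2 |E| - 2 |N|) = 2 \pi |V|$, so every total angle
is $2 \pi$. Thus $\Phi$ is a local isometry from a complete connected surface
to $\bR^2$. It is therefore a covering map, and hence injective. The
assumption says that the two ends of a lift of $m$ have the same image, so
they coincide. The last assertion follows from \eqref{eq:height}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:interval}]
Put $f = f_m$. If the set is not an interval, then there are cyclically
ordered indices $j_k$, $k \in \bZ / 4$, such that the differences
$c_k = f(j_k) - f(j_{k+1})$ are non-zero and alternate in sign. The points
$q_k = (\sqrt{-1})^k / |c_k|$ of $\bC = \bR^2$ are the corners of a strictly
convex quadrilateral, and its sides $\xi_{j_k} = q_k - q_{k-1}$ satisfy
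$$
 \sum_k \xi_{j_k} = 0, \qquad
 \sum_k f(j_k) \xi_{j_k} = \sum_k c_k q_k = 0.
$$
For the remaining indices $j$, fix directions so that all $n$ directions are
distinct and in counterclockwise order, and let $\xi_j$ be the vector of
length $\epsilon$ in the chosen direction. Then $\sum_j \xi_j$ and
$\sum_j f(j) \xi_j$ are $O(\epsilon)$. Since $f(j_1) \ne f(j_2)$, we can make
both sums zero by changing $\xi_{j_1}$ and $\xi_{j_2}$ by $O(\epsilon)$. For
small $\epsilon > 0$ the resulting sequence is convex. This contradicts Lemma
\ref{lm:tiling}, as $f$ is not constant.
\end{proof}

\section{Paths with a given weight} \label{sc:paths}

This section describes a basis of the path algebra:

\begin{proposition} \label{prop:paths}
Let $m$ be a walk from $v$ to $w$ with $f_m \ge 0$. Then there is a path from
$v$ to $w$ of weight $f_m$, and any two such paths are equal in $\bC \Gamma$.
\end{proposition}

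The arrows at a vertex $v$ are alternately outgoing and incoming. List them
cyclically as $a_1, b_1, \dots, a_k, b_k$, where $a_i$ is outgoing, $b_i$ is
incoming, $p_+(b_i)$ starts with $a_i$, and $p_-(b_i)$ starts with $a_{i+1}$.
A loop appears twice in this list. By \eqref{eq:partition} and the
orientations of the small cycles, the intervals
\begin{equation} \label{eq:chain}
 I_{a_1}, \ I_{b_1}, \ I_{a_2}, \ \dots, \ I_{a_k}, \ I_{b_k}
\end{equation}
follow one another cyclically.

\begin{lemma} \label{lm:winding}
The sequence \eqref{eq:chain} goes exactly $k - 1$ times around $\bZ / n$.
\end{lemma}

\begin{proof}
Write $k = k_v$, and let $r_v$ be the number of turns. Since nodes have
valence at least three, one has $|I_{a_i}| + |I_{b_i}| < n$, and hence
$r_v \le k_v - 1$. On the other hand, \eqref{eq:partition} and
\eqref{eq:euler} give
$$
 \sum_v r_v = \frac{2}{n} \sum_{a \in E} |I_a| = |N| = |E| - |V|
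  = \sum_v (k_v - 1),
$$
so equality holds for every $v$.
\end{proof}

Let $m$ be as in Proposition \ref{prop:paths}, and $Z \subset \bZ / n$ be the
zero set of $f_m$. Call $a_i$ {\em admissible} if
$Z \cap I_{a_i} = \emptyset$, and $b_i$ {\em admissible} if
$Z \subset I_{b_i}$. These conditions say that the walks $m a_i^{-1}$ and
$m p_+(b_i)^{-1}$ respectively have non-negative weights. Regard the $a_i$ as
the vertices of a $k$-cycle in which $b_i$ joins $a_i$ to $a_{i+1}$. If $b_i$
is admissible, then so are $a_i$ and $a_{i+1}$, so that the admissible
elements form a subgraph.

\begin{lemma} \label{lm:admissible}
If $f_m \ne 0$, then the admissible subgraph is non-empty and connected.
\end{lemma}

\begin{proof}
If $Z$ is empty, then the subgraph is the whole cycle. Otherwise $Z$ is a
non-empty proper interval by Proposition \ref{prop:interval}. The same
proposition for the walks $m a_i^{-1}$ and $m b_i$ shows that
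$$
 Z \cap I_{a_i} = \{ f_m - f_{a_i} \le -1 \}
 \quad \text{and} \quad
 Z \setminus I_{b_i} = \{ f_m + f_{b_i} \le 0 \}
$$
are intervals. By Lemma \ref{lm:winding}, the sequence \eqref{eq:chain} lifts
to a partition of the cover $\bZ / (k-1) n$ of $\bZ / n$ into consecutive
intervals $A_1, B_1, \dots, A_k, B_k$. The preimage of $Z$ consists of
$k - 1$ copies of $Z$, and we have the following:
\begin{itemize}
 \item
No $A_i$ meets two copies. Otherwise $Z \cap I_{a_i}$ would contain both ends
of $Z$ but not all of $Z$, and would not be an interval.
 \item
No copy meets two of the $A_i$. Otherwise it would contain some $B_i$
together with an element on either side, and $Z \setminus I_{b_i}$ would not
be an interval.
\end{itemize}
Hence the non-admissible $a_i$ correspond bijectively to the copies which
meet $\bigcup_i A_i$. Each remaining copy lies in a single $B_i$, and these
copies correspond bijectively to the admissible $b_i$. Since there are $k-1$
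copies in all, the admissible subgraph has exactly one more vertex than it
has edges. Such a subgraph of a cycle is non-empty and connected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:paths}]
We use induction on $\sum_j f_m(j)$. If $f_m = 0$, then $v = w$ by Lemma
\ref{lm:tiling}, and the trivial path is the only path from $v$ of weight
zero.

Suppose $f_m \ne 0$. The first arrow of a path from $v$ to $w$ of weight
$f_m$ is admissible. Conversely, if $a_i$ is admissible, then the induction
hypothesis for $m a_i^{-1}$ shows that such paths starting with $a_i$ exist
and all give the same element $P_i \in \bC \Gamma$. If $b_i$ is admissible,
then the induction hypothesis gives a path $q$ with the same ends and weight
as $m p_+(b_i)^{-1}$, so that
$$
 P_i = q \, p_+(b_i) = q \, p_-(b_i) = P_{i+1}.
$$
Both assertions now follow from Lemma \ref{lm:admissible}.
\end{proof}

\section{Boundary perfect matchings and the universal morphism}
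 \label{sc:boundary}

We next show that the weight $f_m$ is the sequence of values of $F_m$ at the
lattice points of $\partial \Delta$:

\begin{proposition} \label{prop:boundary}
For a suitable ordering of the zigzag paths of each slope, the vertices of
$\Sigma$ on $\partial \Delta$ are $D_0, \dots, D_{n-1}$ in cyclic order.
\end{proposition}

\begin{lemma} \label{lm:minimum}
One has $D(m) \ge \min_j D_j(m)$ for any perfect matching $D$ and any walk
$m$.
\end{lemma}

\begin{proof}
After composing $m$ with an integer power of a small cycle, we may assume
$\min f_m = 0$. Proposition \ref{prop:paths} gives a path $p$ with the same
ends and weight as $m$. The walk $p^{-1} m$ has weight zero, so it is
contractible by Lemma \ref{lm:tiling}. By \eqref{eq:height} we obtain
$D(p^{-1} m) = D_0(p^{-1} m) = 0$, and hence $D(m) = D(p) \ge 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boundary}]
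The cocycle $\zeta_j = D_j - D_{j-1}$ is $1$ on the edges which $z_j$
traverses from white to black, $-1$ on the other edges of $z_j$, and $0$
elsewhere. Its class is thus Poincar\'e dual to $[z_j]$, up to a sign
independent of $j$. By Lemma \ref{lm:order}, there are at least three slopes,
and the zigzag paths of one slope are disjoint simple cycles of the graph. In
particular their classes are primitive. It follows that
$h(D_0), \dots, h(D_{n-1})$ are all the lattice points on the boundary of a
convex polygon, in cyclic order. Lemma \ref{lm:minimum} for closed walks
shows that this polygon contains every $h(D)$, so it is $\Delta$.

Consider the side of $\Delta$ from $h(D_i)$ to $h(D_k)$, where
$z_{i+1}, \dots, z_k$ are the zigzag paths of one slope, and let $D$ be a
vertex of $\Sigma$ on this side. Let $a$ be an edge in none of
$D_i, \dots, D_k$. Take a closed walk $\gamma$ at $t(a)$ whose class is an
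inner normal vector of the side. After composing it with a power of a small
cycle, we may assume that $D'(\gamma)$ is zero when $h(D')$ is on the side,
and positive for all other perfect matchings $D'$. Then $a^{-1} \gamma$ has
non-negative weight, and Lemma \ref{lm:minimum} gives
$-D(a) = D(a^{-1} \gamma) \ge 0$.

Thus $D$ is contained in $D_i \cup \dots \cup D_k$, which is the disjoint
union of the cycles $z_{i+1}, \dots, z_k$ and some isolated edges. Each of
these cycles has two perfect matchings, so
$$
 D = D_i + \sum_{j \in S} \zeta_j
$$
for some $S \subset \{ i+1, \dots, k \}$, and $h(D) = h(D_{i + |S|})$. As $D$
runs through the vertices of $\Sigma$ on the side, each cardinality of $S$
occurs exactly once. It remains to show that these sets are nested, since we
can then renumber $z_{i+1}, \dots, z_k$ to make them the initial segments.

Suppose that vertices $D$ and $D'$ have sets $S$ and $S'$ with
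$j \in S \setminus S'$ and $l \in S' \setminus S$. Since $[z_j] = [z_l]$, the
cocycle $\zeta_l - \zeta_j$ is the coboundary $du$ of a non-constant function
$u \in \bZ^V$. Both $D + du$ and $D' - du$ are perfect matchings. In
particular $u(t(a)) \ge u(s(a))$ for all $a \notin D$, so each set
$\{ u \ge c \}$ supports a submodule of the stable module at a general point
of $X_D$. Hence
$$
 \theta(u) = \sum_{\min u < c \le \max u} \theta(\{ u \ge c \}) > 0.
$$
The same argument for $D'$ gives $\theta(-u) > 0$, a contradiction.
\end{proof}

We fix this ordering for the rest of the paper.

\begin{corollary} \label{cr:E}
Condition \textup{(\textbf{E})} holds.
\end{corollary}

\begin{proof}
The weight of a walk $m$ from $v$ to $w$ lists the orders of $\phi_m$ along
the divisors $X_{D_j}$. These orders determine $\phi_m$, because a character
of $\bT$ which has order zero along all $X_{D_j}$ is trivial. If $\phi_m$ is
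regular, then $f_m \ge 0$, and Proposition \ref{prop:paths} shows that
$\phi_m = \phi_p$ for a path $p$ which is unique as an element of
$\bC \Gamma$. Thus the classes of paths from $v$ to $w$ are mapped
bijectively onto the basis of $\Hom(\scL_v, \scL_w)$ given in Lemma
\ref{lm:cohomology}. Since paths span $\bC \Gamma$, this proves the claim.
\end{proof}

\section{Level curves on the characteristic polygon} \label{sc:level}

The proof of Theorem \ref{th:level} requires one topological lemma. Let
$o \in T$ be the image of the lattice $\bZ^2$.

\begin{lemma} \label{lm:straighten}
Let $Y$ be a finite connected graph embedded in $T$ which contains $o$, and
$\widetilde{Y}$ be a connected component of its preimage in $\bR^2$. Assume
that $\widetilde{Y} \cap \bZ^2$ lies on a line $\ell$ with $0 \notin \ell$.
Then any curve in $\widetilde{Y}$ between two lattice points is homotopic in
$\bR^2 \setminus \{ 0 \}$, with fixed ends, to the line segment between them.
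\end{lemma}

\begin{proof}
Replace $Y$ by a regular neighborhood. This makes it a connected surface, and
does not change $\widetilde{Y} \cap \bZ^2$. Let $g$ be a lattice point of
$\widetilde{Y}$.

We first show that loops in $\widetilde{Y}$ are contractible in
$\bR^2 \setminus \{ 0 \}$. The component $\widetilde{Y} - g$ contains $0$ and
is disjoint from $\widetilde{Y}$. A loop in $\widetilde{Y}$ with non-zero
winding number around $0$ would therefore wind around every point of
$\widetilde{Y} - g$. Its convex hull $B$ would contain $\widetilde{Y} - g$,
and hence $B - g$. This is impossible, since $B$ is compact and $g \ne 0$.

It now suffices to treat one curve for each pair of distinct lattice points
of $\widetilde{Y}$. If there is such a pair, then the graph contains a
non-contractible simple cycle, and hence the connected surface $Y$ contains a
non-contractible simple loop $c$ based at $o$. Its class $z \in \bZ^2$ is
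primitive and satisfies $\widetilde{Y} + z = \widetilde{Y}$, so the lattice
points on $\ell$ are $g + \bZ z$. As $g$ was arbitrary, we only need to
consider the lift of $c$ from $g$ to $g + z$.

Homotopic non-contractible simple closed curves on a surface are isotopic
\cite[Proposition 1.10]{FM}. Take an isotopy $c_t : \bR / \bZ \to T$ from $c$
to a linear loop, and replace $c_t$ by its translate $c_t - c_t(0)$. Each
$c_t$ is then a simple loop based at $o$, so its lift from $g$ to $g + z$
meets $\bZ^2$ only at its ends. These lifts give the required homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:level}]
The level set avoids the vertices of $\Sigma$, so it is a disjoint union of
simple closed polygonal curves and arcs with ends on $\partial \Delta$. By
Propositions \ref{prop:interval} and \ref{prop:boundary}, it has at most two
points on $\partial \Delta$. It remains to exclude a closed component $C$.

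Translate the dimer model so that $m$ starts at $o$, and lift $m$ to a walk
from $0$ to a point $\widetilde{w} \in \bR^2$. For a simplex $\sigma$ of
$\Sigma$, let $Q_\sigma$ be obtained from $Q$ by deleting the arrows which
belong to some vertex $D$ of $\sigma$. The remaining arrows are those which
are non-zero on the torus orbit of $\sigma$. Stable modules are
indecomposable, so $Q_\sigma$ is connected. If a walk $q$ in $Q_\sigma$ lifts
to a walk from $\widetilde{w}$ to a lattice point $g$, then $q m$ is a closed
walk of class $g$, and \eqref{eq:height} gives
\begin{equation} \label{eq:gradient}
 \langle g, h(D) - h(D') \rangle = D(m) - D'(m)
 \qquad \text{for all vertices $D$, $D'$ of $\sigma$.}
\end{equation}

Let $\sigma_i$, $i \in \bZ / r$, be the triangles crossed by $C$, in order.
For each $i$, choose a walk $q_i$ in the preimage of $Q_{\sigma_i}$ from
$\widetilde{w}$ to a lattice point $g_i$. By \eqref{eq:gradient}, $g_i$ is
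the gradient of $F_m$ on $\sigma_i$. The $g_i$ are thus non-zero normal
vectors of the consecutive sides of $C$, all pointing outward or all pointing
inward. The angle from $g_i$ to $g_{i+1}$ is the corresponding exterior angle
of $C$, which lies in $(-\pi, \pi)$. By the theorem of turning tangents, the
closed polygon $P$ with successive corners $g_1, \dots, g_r$ has winding
number $\pm 1$ around $0$.

On the other hand, let $\tau$ be the common side of $\sigma_i$ and
$\sigma_{i+1}$, and $\widetilde{Y}$ be the component of the preimage of
$Q_\tau$ through $\widetilde{w}$. It contains both $q_i$ and $q_{i+1}$. Since
$C$ crosses $\tau$, the function $F_m$ takes different values at the two ends
of $\tau$. Hence \eqref{eq:gradient} for $\tau$ confines the lattice points
of $\widetilde{Y}$ to a line which misses $0$. In particular $q_i$ avoids
$0$, and Lemma \ref{lm:straighten} shows that the segment from $g_i$ to
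$g_{i+1}$ is homotopic to $q_{i+1} q_i^{-1}$ in $\bR^2 \setminus \{ 0 \}$.
Therefore $P$ is homotopic in $\bR^2 \setminus \{ 0 \}$ to the contractible
loop
$$
 (q_1 q_r^{-1}) \cdots (q_3 q_2^{-1}) (q_2 q_1^{-1}),
$$
which contradicts the value of its winding number.
\end{proof}

\begin{corollary} \label{cr:acyclic}
One has $\Ext^k(\scL_v, \scL_w) = 0$ for all $v, w \in V$ and $k > 0$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:level}, the set $\{ F_m \le -1/2 \}$ is empty, or all of
$\Delta$, or one of the two disks into which an arc cuts $\Delta$. Now apply
Lemma \ref{lm:cohomology}.
\end{proof}

\section{Generation and proof of the main theorem} \label{sc:generation}

The last ingredient is the following:

\begin{proposition} \label{prop:generator}
Let $\scF$ be a bounded above complex of coherent sheaves on $\scM$. If
$\Ext^*(\scL_v, \scF) = 0$ for all $v \in V$, then $\scF \cong 0$.
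\end{proposition}

For modules $x, y \in \scM$, put
$$
 K^0(x, y) = \bigoplus_{v \in V} \Hom(x_v, y_v), \qquad
 K^1(x, y) = \bigoplus_{a \in E} \Hom(x_{s(a)}, y_{t(a)}),
$$
and identify $K^1(y, x)^\vee$ with $\bigoplus_a \Hom(x_{t(a)}, y_{s(a)})$.
Consider the sequence
$$
 K(x, y) : \quad
 K^0(x, y) \xrightarrow{d^0} K^1(x, y) \xrightarrow{d^1}
 K^1(y, x)^\vee \xrightarrow{d^2} K^0(y, x)^\vee.
$$
Here $(d^0 u)_a = y_a u_{s(a)} - u_{t(a)} x_a$, the map $d^2$ is the
transpose of $d^0$ for the pair $(y, x)$, and
$$
 (d^1 \eta)_a = \sum_{p_+(a) = q b p} y_q \eta_b x_p
              - \sum_{p_-(a) = q b p} y_q \eta_b x_p,
$$
where the sums are over factorizations into paths $p$, $q$ and an arrow $b$.

The equation $d^1 \eta = 0$ says that the matrices
$\left( \begin{smallmatrix} y_a & \eta_a \\ 0 & x_a \end{smallmatrix} \right)$
satisfy the relations of $\Gamma$, and the image of $d^0$ consists of those
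$\eta$ which give split extensions. Since $p_\pm(a) = q b p$ is equivalent to
$p_\pm(b) = p a q$, the maps $d^1$ for $(x, y)$ and $(y, x)$ are transposes
of each other. Hence $K(x, y)$ is a complex, with cohomology groups
\begin{equation} \label{eq:cohomology}
 \Hom(x, y), \quad \Ext^1(x, y), \quad
 \Ext^1(y, x)^\vee, \quad \Hom(y, x)^\vee.
\end{equation}
These complexes are the fibers of a complex $K$ on $\scM \times \scM$, whose
terms are direct sums of line bundles $\scL_v^\vee \boxtimes \scL_w$.

\begin{lemma} \label{lm:exact}
The complex $K(x, y)$ is exact if $x \ne y$.
\end{lemma}

\begin{proof}
There are no non-zero maps between distinct stable modules. On the complement
of the diagonal, $d^0$ is therefore injective and $d^2$ is surjective on
every fiber, and $d^1$ induces a map
$\operatorname{Coker} d^0 \to \operatorname{Ker} d^2$ between vector bundles
of the same rank $|E| - |V|$. The complex $K(x, y)$ fails to be exact
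precisely where the determinant of this map vanishes.

Suppose that $x \ne y$ and that one of them lies in $\bT$. The resolution in
Theorem \ref{th:toric} is an isomorphism over the dense torus, so some
regular function on $\scM$ separates $x$ and $y$. By (\textbf{E}),
multiplication by this function is a central element of $\bC \Gamma$. It acts
on $x$ and $y$ by different scalars, so all the groups \eqref{eq:cohomology}
vanish. The zero locus of the determinant is thus contained in
$(\scM \setminus \bT) \times (\scM \setminus \bT)$, which has codimension
two. Hence it is empty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generator}]
Fix $y \in \scM$, and let $K_y$ be the restriction of $K$ to
$\scM \times \{ y \}$. Its terms are direct sums of the bundles
$\scL_v^\vee$, so $K_y \otimes \scF$ has no hypercohomology. By Lemma
\ref{lm:exact}, the cohomology sheaves of $K_y \otimes \scF$ are supported at
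the point $y$, so they must all vanish. Taking the derived fiber at $y$ gives
$$
 K(y, y) \otimes_\bC (\scF \otimes^{\mathbb{L}} \scO_y) \cong 0.
$$
Since $\Hom(y, y) \ne 0$, the first factor is not exact, and hence
$\scF \otimes^{\mathbb{L}} \scO_y \cong 0$. This holds for every $y$, so
$\scF \cong 0$ by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Condition (\textbf{E}) is Corollary \ref{cr:E}. Condition (\textbf{T}) is the
combination of Corollary \ref{cr:acyclic} and Proposition
\ref{prop:generator}.
\end{proof}

\end{document}
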